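\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Neutrino Wave Packets of Arbitrary Shape\\
and the Optimal Law of Flavor Decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian damping terms of the wave-packet theory of neutrino
oscillations are replaced by optimal laws valid for every packet shape.
We allow any number of masses, mixed states, process-dependent flavor
states and the exact dispersion relation.
For long packets, at any ratio of distance to coherence length, the
extreme detection rates of flavor states are given by a variational
problem on a torus. In the same regime, the density matrices reachable by
arbitrary states are exactly those which obey one bound on the quantum
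Fisher information.
Far beyond the coherence length, the deviations from the incoherent rates,
multiplied by the distance $L$, fill an explicit ellipsoid.
Hence the size of a packet guarantees only a $1/L$ loss of coherence, and
all pairs of massive neutrinos share a single budget of residual
interference.
We also prove two inequalities which hold at every finite distance.
\end{abstract}

\section{Introduction}

Nussinov observed in 1976 that massive neutrinos travel with different
group velocities, so that their wave packets eventually separate and
cease to interfere \cite{Nussinov}. Kayser added that interference
requires production and detection processes which cannot resolve the
masses \cite{Kayser}. Giunti, Kim and Lee computed both effects for
Gaussian packets \cite{GKL}. Our starting point is the account of this
model given by Giunti \cite{Giunti}, where the process-dependent flavor
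states are also derived.

Gaussian packets remain the basis of most quantitative work. They are used
in field-theoretical and three-dimensional treatments
\cite{Beuthe,MitaniOda,NOW} and in the calculation of the phase beyond
leading order in the masses \cite{Alves}. They also underlie the reactor
limits on the packet size \cite{DayaBay,dGDT}, including the recent bound
$\sigma>6.48\times10^{-4}$~nm (90\% C.L.) from JUNO data \cite{BT}.
For general shapes it is known that the probability is an overlap
integral, and the conditions for coherence are known in order of magnitude
\cite{AS09,AK,AS22}. For a common envelope the integral is an average
over the energy spectrum \cite{KNW,Stodolsky}, and particular non-Gaussian
forms have been studied \cite{AHS,CLR}.

The shape of a neutrino packet, however, has not been measured. One should
therefore ask which probabilities are possible when only the size and the
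spectrum are given. For a single interference term there are relevant
results in other fields. A probability density with Fisher information $J$
has a characteristic function bounded by $(1+t^2/J)^{-1/2}$
\cite{Zhang}, and the corresponding extremal problem on a circle is solved
by Mathieu functions \cite{Hradil}. Neutrino oscillations involve several
terms which come from the same packet, with phases nonlinear in the energy
and with envelopes which may depend on the mass. To our knowledge their
joint range has not been determined. We determine it here in two limits,
one at a fixed ratio of distance to coherence length and one far beyond
the coherence length.

Section~\ref{gauss} recalls the Gaussian theory and its assumptions, and
section~\ref{general} sets up the general problem.
Sections~\ref{flavor} and \ref{arbitrary} treat the first limit, for
flavor states and for arbitrary states.
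Section~\ref{far} treats the second.
Section~\ref{finite} gives bounds at finite distance, and
section~\ref{concl} contains the conclusions.

\section{Gaussian Theory of Neutrino Oscillations}
\label{gauss}

With mixing matrix $U$, energy $E$ and packet size $\sigma$, the
$\nu_\alpha\to\nu_\beta$ probability of Ref.~\cite{Giunti} is
\begin{equation}
P_{\alpha\beta}(L)=\sum_{k,j}U^*_{\alpha k}U_{\beta k}U_{\alpha j}U^*_{\beta j}
\exp\Bigg[-2\pi i\frac{L}{L^{\rm osc}_{kj}}
-\bigg(\frac{L}{L^{\rm coh}_{kj}}\bigg)^{2}
-2\pi^2\xi^2\bigg(\frac{\sigma}{L^{\rm osc}_{kj}}\bigg)^{2}\Bigg],
\label{PG}
\end{equation}
where
\begin{equation}
L^{\rm osc}_{kj}=\frac{4\pi E}{\Delta m^2_{kj}},\qquad
L^{\rm coh}_{kj}=\frac{4\sqrt2\,E^2\sigma}{|\Delta m^2_{kj}|},
\label{lengths}
\end{equation}
and the mean energy of $\nu_k$ is $E+\xi m_k^2/2E$. The last two terms in
the exponent are the coherence and localization terms. Three assumptions
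enter Eq.~(\ref{PG}):
\begin{itemize}
\item[(G1)] The packets are pure Gaussian states of minimum uncertainty.
\item[(G2)] The envelopes of the massive neutrinos are translates of one
another.
\item[(G3)] The dispersion relation is linear across each packet.
\end{itemize}
None of them is made in the following. We shall find that the localization
term survives as a positivity condition, whereas the Gaussian decrease
with $L$ does not survive.

\section{Wave Packets of Arbitrary Shape}
\label{general}

We consider free propagation along the source--detector axis, with masses
$0\le m_1<\dots<m_N$ and energies in an interval $I=[E_-,E_+]$, where
$E_->m_N$. A prime denotes $\dd/\dd E$. With $p_k=\sqrt{E^2-m_k^2}$ and
$v_k=p_k/E$, let
\begin{equation}
S=\operatorname{diag}(e^{ip_kL}),\qquad
\tau=\operatorname{diag}(1/v_k),\qquad S'=iL\tau S .
\end{equation}
For $k>j$ we put
\begin{equation}
\kappa_{kj}=p_j-p_k,\qquad
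r_{kj}=-\frac1{\kappa'_{kj}}=\Big(\frac1{v_k}-\frac1{v_j}\Big)^{-1}
\simeq\frac{2E^2}{\Delta m^2_{kj}} .
\end{equation}

A \emph{packet} is a function $\phi(E)=(\phi_1,\dots,\phi_N)$ with values in
$\mathbb C^N\otimes\mathcal K$. It has unit norm, has a square-integrable
derivative, and vanishes at the ends of $I$. The Hilbert space $\mathcal K$
is arbitrary. It carries all unobserved labels, such as those of the
recoiling particles, and so accounts for mixed states. We write $|\cdot|$
for the norm at fixed $E$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
for the norm and scalar product integrated over $E$. The matrix
$f=\Tr_{\mathcal K}\phi\phi^\dagger$ has on its diagonal the spectra of the
massive neutrinos.

The \emph{size} of the packet is
\begin{equation}
\sigma[\phi]=\|\phi'\| .
\end{equation}
By Plancherel's theorem this is the root-mean-square time of the profile
$\int\dd E\,\phi(E)e^{-iEt}$ at the source. In the Gaussian theory it is the
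usual width. An $E$-dependent unitary operator on $\mathcal K$ leaves $f$
unchanged, so each member of an ensemble may be centered at its own
emission time.

We distinguish two classes. \emph{Arbitrary states} are unrestricted.
\emph{Flavor states} have the form
\begin{equation}
\phi(E)=u(E)\,\chi(E),
\end{equation}
where $u$ is a given smooth unit vector in $\mathbb C^N$ and the envelope
$\chi$, with values in $\mathcal K$, is free. The standard flavor states
have $u_k=U^*_{\alpha k}$. The process-dependent states of
Ref.~\cite{Giunti} have
$u_k\propto U^*_{\alpha k}\mathcal M^{\rm P}_{\alpha k}(E)$, where
$\mathcal M^{\rm P}$ is the production matrix element. By moving a phase
into $\chi$ we arrange that $u^\dagger u'=0$. Then
\begin{equation}
\|\phi'\|^2=\|\chi'\|^2+\int|u'|^2|\chi|^2\,\dd E .
\label{split}
\end{equation}

A detection state $d(E)\in\mathbb C^N$ gives the amplitude
$\int\dd E\,e^{-iET}d^\dagger S\phi$ at time $T$. Integrating its squared
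norm over $T$ and summing over detection states, we obtain the exact rate
\begin{equation}
R(L)=\int\Tr\big[D(E)\rho_L(E)\big]\,\dd E,\qquad \rho_L=SfS^\dagger,
\label{rate}
\end{equation}
with $D=2\pi\sum dd^\dagger$. We allow any smooth Hermitian $D(E)$, which
includes efficiencies, energy bins of finite resolution and linear
combinations of rates. The rate is $P_{\alpha\beta}$ when
$D_{jk}=U^*_{\beta j}U_{\beta k}$. Its deviation from the incoherent value
$\sum_k\int D_{kk}f_{kk}\,\dd E$ is
\begin{equation}
\delta R(L)=2\re\sum_{k>j}\int D_{jk}f_{kj}\,e^{-i\kappa_{kj}L}\,\dd E .
\label{dR}
\end{equation}
For standard flavor states the exponential in Eq.~(\ref{PG}) is replaced by
\begin{equation}
G_{kj}(L)=\int|\chi|^2e^{-i\kappa_{kj}L}\,\dd E .
\end{equation}
Weak convergence of a function of $E$ will mean convergence of its
integrals against all continuous functions.

We need two facts about oscillating integrals. Let $p=(p_1,\dots,p_N)$, let
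$n\ne0$ be an integer vector, and let $h$ be integrable. As $L\to\infty$,
\begin{equation}
\int h\,e^{iL\,n\cdot p}\,\dd E\to0,\qquad
\sup_{\sigma[\phi]\le\sigma}
\Big|\int h\,f_{kj}\,e^{iL\,n\cdot p}\,\dd E\Big|\to0 .
\label{RL}
\end{equation}
To prove them, let $l$ be the largest index with $n_l\ne0$. The function
$n\cdot p$ is analytic for $E>m_l$. It is not constant, because its
derivative diverges at $m_l$ if $m_l>0$, and it equals $n_1E$ if $m_l=0$.
So it has finitely many critical points in $I$, and the first limit is the
Riemann--Lebesgue lemma on each interval of monotonicity. Next,
$|\phi(E)-\phi(\tilde E)|\le\sigma|E-\tilde E|^{1/2}$, so the functions
$f_{kj}$ are uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli
theorem, finitely many of them approximate all the others uniformly to any
accuracy. The second limit then follows from the first.

\section{Coherence of Flavor States}
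\label{flavor}

In this section and the next we let $L\to\infty$ with sizes of order $sL$,
for a fixed $s>0$. The ratios
$L/L^{\rm coh}_{kj}\simeq1/(2\sqrt2\,s\,r_{kj})$ then stay fixed and may
have any value, while the packet is long compared with the inverse width of
the spectrum.

Fix a normalized spectrum $w$ such that $\sqrt w$ has a square-integrable
derivative and vanishes at the ends of $I$. On the torus of phases
$\theta=(\theta_1,\dots,\theta_N)$, with normalized measure $\dd\theta$,
define
\begin{equation}
V(E,\theta)=\sum_{j,k}D_{jk}u_ku_j^*\,e^{i(\theta_k-\theta_j)},\qquad
\partial=\sum_k\frac1{v_k(E)}\frac{\partial}{\partial\theta_k},
\end{equation}
so that $R(L)=\int|\chi|^2\,V(E,Lp(E))\,\dd E$. For $\mu>0$ let
\begin{equation}
\lambda_\mu(E)=\sup_gJ_g(E),\qquad
J_g(E)=\int\big[Vg^2-\mu(\partial g)^2\big]\dd\theta ,
\end{equation}
where $g(\theta)$ is real and smooth and $\int g^2\dd\theta=1$. This is the
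top of the spectrum of $V+\mu\partial^2$. We prove the following.

\medskip\noindent
\textbf{(R1)} \emph{Consider flavor states $\phi_L=u\chi_L$ such that
$\limsup\sigma[\phi_L]/L\le s$ and $|\chi_L|^2\to w$ weakly. Then}
\begin{equation}
\limsup_{L\to\infty}R(L)\le R_{\max}
=\inf_{\mu>0}\Big[\mu s^2+\int w\,\lambda_\mu\,\dd E\Big],
\label{R1}
\end{equation}
\emph{and there are such families with $\liminf R(L)$ arbitrarily close to
$R_{\max}$.}
\medskip

We begin with the bound. For a real smooth function $W(E)$, expanding
$\|\chi'+W\chi\|^2\ge0$ and integrating by parts gives
\begin{equation}
\int(W'-W^2)|\chi|^2\,\dd E\le\|\chi'\|^2\le\sigma[\phi]^2 .
\label{ric}
\end{equation}
Let $\nu_L$ be the image of the measure $|\chi_L|^2\dd E$ under
$E\mapsto(E,Lp(E))$, as in the method of two-scale convergence
\cite{Allaire}. Choose a sequence of distances along which $R$ tends to its
upper limit and $\nu_L$ converges weakly. The limit measure has the form
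$\nu=w(E)\,\dd E\,\nu_E(\dd\theta)$, with probability measures $\nu_E$, and
$\limsup R=\int V\dd\nu$. Insert $W=L\,\zeta(E,Lp(E))$ in Eq.~(\ref{ric}),
with $\zeta$ real and smooth, and divide by $L^2$. In the limit,
\begin{equation}
\int(\partial\zeta-\zeta^2)\,\dd\nu\le s^2 .
\label{riclim}
\end{equation}

Let $K_\epsilon$ be the heat kernel of the torus and put
$g_E^2=K_\epsilon*\nu_E$. The function $g_E>0$ is smooth in $\theta$ and
bounded away from zero, uniformly in $E$. Apply Eq.~(\ref{riclim}) to
$K_\epsilon*\zeta$ and use $(K_\epsilon*\zeta)^2\le K_\epsilon*\zeta^2$.
This shows that Eq.~(\ref{riclim}) also holds for the measure
$w\,g_E^2\,\dd E\,\dd\theta$. It contains no derivative in $E$, so by
smoothing in $E$ and dominated convergence we may take
$\zeta=-\partial g_E/g_E$. We obtain
$\iint w\,(\partial g_E)^2\,\dd\theta\,\dd E\le s^2$, and hence
\begin{equation}
\iint w\,Vg_E^2\,\dd\theta\,\dd E\le\mu s^2+\int w\,\lambda_\mu\,\dd E .
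\end{equation}
The left side tends to $\int V\dd\nu$ as $\epsilon\to0$, which proves
Eq.~(\ref{R1}).

To prove optimality, fix $\mu,\epsilon>0$. The supremum in $\lambda_\mu$ may
be taken over a countable set of trigonometric polynomials. By monotone
convergence, finitely many of them, $g_1,\dots,g_n$, satisfy
$\int w\max_iJ_{g_i}\ge\int w\lambda_\mu-\epsilon$. Choose smooth functions
$\eta_i(E)$ with $\sum\eta_i^2=1$ and
$\sum\eta_i^2J_{g_i}\ge\max_iJ_{g_i}-\epsilon$; for example,
$\eta_i^2\propto\exp(cJ_{g_i})$ with $c$ large. With
$\mathcal K=\mathbb C^n$, take
\begin{equation}
\chi_L(E)\propto\sqrt{w(E)}\;
\big(\eta_i(E)\,g_i(Lp(E))\big)_{i=1,\dots,n}.
\label{comb}
\end{equation}
By Eq.~(\ref{RL}), inside an integral over $E$ a trigonometric polynomial in
$Lp(E)$ may be replaced in the limit by its mean on the torus. Thus
$|\chi_L|^2\to w$ weakly, and
\begin{equation}
\frac{\sigma[\phi_L]^2}{L^2}\to
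x=\sum_i\iint w\,\eta_i^2(\partial g_i)^2,\qquad
\lim R-\mu x=\sum_i\int w\,\eta_i^2J_{g_i}
\ge\int w\lambda_\mu-2\epsilon .
\label{low}
\end{equation}

Let $\Phi(x)$ be the supremum of $\liminf R$ over families with spectrum
tending to $w$ and $\limsup\sigma[\phi_L]^2/L^2\le x$. It is bounded and
nondecreasing. It is also concave, because the mixture
$\sqrt a\,\chi_1\oplus\sqrt{1-a}\,\chi_2$ averages rates, spectra and
squared sizes. So there is a $\mu_0\ge0$ such that
$\Phi(x)-\mu_0x\le\Phi(s^2)-\mu_0s^2$ for all $x\ge0$. For every
$\mu>\mu_0$, Eq.~(\ref{low}) then gives
$\int w\lambda_\mu\le\Phi(s^2)-\mu_0s^2$. Letting $\mu\downarrow\mu_0$, we
find $R_{\max}\le\Phi(s^2)$. This completes the proof.

The smallest rate follows by changing $D$ into $-D$. Linear combinations of
detectors give the support function of the joint range of their rates. For
$N=2$ the function $\lambda_\mu$ is a Mathieu eigenvalue, as in
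Ref.~\cite{Hradil}.

A simple choice shows how far Eq.~(\ref{PG}) can be exceeded. Take a
standard flavor state, a spectrum narrow enough for $r_{kj}$ to be treated
as constant, and one function $g\propto1+\gamma\cos(\theta_k-\theta_j)$ in
Eq.~(\ref{comb}). Then $G_{kj}\to2\gamma/(2+\gamma^2)$ and
$s^2r_{kj}^2=\gamma^2/(2+\gamma^2)$. Eliminating $\gamma$, we obtain, for
$L>L^{\rm coh}_{kj}/\sqrt8$,
\begin{equation}
|G_{kj}|\to\frac{L^{\rm coh}_{kj}}{2L}
\sqrt{1-\frac{(L^{\rm coh}_{kj})^2}{8L^2}} .
\label{example}
\end{equation}
At five coherence lengths this is about $0.1$, whereas the Gaussian term is
$e^{-25}\simeq1.4\times10^{-11}$.

\section{Coherence of Arbitrary States}
\label{arbitrary}

When each massive neutrino may have its own envelope, the answer takes a
closed form. Let $\rho\ge0$ be a matrix with eigenvalues $\ell_a$, not
necessarily normalized, and let $A$ be Hermitian. The quantum Fisher
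information \cite{BC} is
\begin{equation}
F[\rho,A]=2\sum_{\ell_a+\ell_b>0}
\frac{(\ell_a-\ell_b)^2}{\ell_a+\ell_b}|A_{ab}|^2
=\sup_{Y=Y^\dagger}\Tr\rho\,\big(2i[Y,A]-Y^2\big).
\label{F}
\end{equation}
The second form follows by completing squares in the eigenbasis of $\rho$.

\medskip\noindent
\textbf{(R2)} \emph{Let $\rho(E)\ge0$ be continuous, with
$\int\Tr\rho\,\dd E=1$. There are packets $\phi_L$ such that
$\limsup\sigma[\phi_L]/L\le s$ and $\rho_L\to\rho$ weakly if and only if}
\begin{equation}
\int F[\rho(E),\tau(E)]\,\dd E\le4s^2 .
\label{R2}
\end{equation}

For necessity, put $\psi=S\phi$, so that $\psi'=S\phi'+iL\tau\psi$. For a
smooth Hermitian $Y(E)$, the derivative of $\psi^\dagger Y\psi$ integrates
to zero:
\begin{equation}
L\,\langle\psi,i[Y,\tau]\psi\rangle
=-\langle\psi,Y'\psi\rangle-2\re\langle Y\psi,S\phi'\rangle .
\end{equation}
Divide by $L$, use the Cauchy--Schwarz inequality and let $L\to\infty$. This
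gives $\int\Tr\rho\,i[Y,\tau]\le2s\,(\int\Tr\rho Y^2)^{1/2}$, and therefore
\begin{equation}
\int\Tr\rho\,\big(2i[Y,\tau]-Y^2\big)\,\dd E\le4s^2 .
\end{equation}
By uniform approximation this holds for every continuous $Y$. Take the
solution of $(\rho+\epsilon)Y+Y(\rho+\epsilon)=2i[\tau,\rho]$ with
$\epsilon>0$. The integrand is then at least
$2\sum(\ell_a-\ell_b)^2|\tau_{ab}|^2/(\ell_a+\ell_b+2\epsilon)$, and
Eq.~(\ref{R2}) follows by monotone convergence.

For sufficiency we use the optimal purification known from quantum
estimation theory \cite{FI,EMD}. Define the Hermitian matrix $h$ by
$h_{ab}=2\sqrt{\ell_a\ell_b}\,A_{ab}/(\ell_a+\ell_b)$, with $h_{ab}=0$ if
$\ell_a=\ell_b=0$. The entries of $A\sqrt\rho-\sqrt\rho\,h$ are
$A_{ab}\sqrt{\ell_b}\,(\ell_b-\ell_a)/(\ell_a+\ell_b)$. In the
Hilbert--Schmidt norm, therefore,
\begin{equation}
|A\sqrt\rho-\sqrt\rho\,h|^2=\tfrac14F[\rho,A].
\label{pur}
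\end{equation}
Divide $I$ into bins $I_n$ of equal width $\delta$. Let
$\rho_n=\int_{I_n}\rho\,\dd E$, let $\tau_n$ be the value of $\tau$ at the
center of $I_n$, and let $h_n$ correspond to the pair $(\rho_n,\tau_n)$. Let
$\chi_n$ be the normalized half-period sine on $I_n$. Taking
$\mathcal K=\mathbb C^N$, we regard a packet as an $N\times N$ matrix and
set
\begin{equation}
\phi_L(E)=\chi_n(E)\,S^\dagger\sqrt{\rho_n}\;e^{iLEh_n}
\qquad(E\in I_n).
\end{equation}
Then $\rho_L=\chi_n^2\rho_n$ on $I_n$, which tends weakly to $\rho$ as
$\delta\to0$. Let $\eta$ be the largest operator norm of $\tau(E)-\tau_n$
for $E\in I_n$. Differentiating and using Eq.~(\ref{pur}), we get
\begin{equation}
\frac{\sigma[\phi_L]}{L}
\le\frac{\pi}{\delta L}+\eta+\frac12\Big(\sum_nF[\rho_n,\tau_n]\Big)^{1/2}
\le\frac{\pi}{\delta L}+2\eta
+\frac12\Big(\int F[\rho,\tau]\,\dd E\Big)^{1/2}.
\end{equation}
The last step uses two consequences of Eq.~(\ref{F}). As a supremum of
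linear functions of $\rho$, $F$ obeys
$F[\rho_n,\tau_n]\le\int_{I_n}F[\rho,\tau_n]\,\dd E$. Also, $\sqrt F$ is a
seminorm in $A$, bounded by $2(\Tr\rho A^2)^{1/2}$. Choosing $\delta$ of
order $L^{-1/2}$ completes the proof.

Thus there are exactly two restrictions on the interference. The first is
positivity, which implies $|\rho_{kj}|\le\sqrt{w_jw_k}$ for the spectra
$w_k=\rho_{kk}$. For Gaussian spectra of width $1/2\sigma$ whose means
differ by $\xi\Delta m^2_{kj}/2E$, the integral of $\sqrt{w_jw_k}$ is
precisely the localization factor in Eq.~(\ref{PG}). The second is
Eq.~(\ref{R2}), which replaces all the coherence terms at once. For two
masses it reads
\begin{equation}
\int\frac{|\rho_{21}|^2}{r_{21}^2\,(w_1+w_2)}\,\dd E\le s^2 .
\end{equation}
The packets constructed here need not have a pure flavor at the source. For
flavor states one must use (R1).

\section{Interference Beyond the Coherence Length}
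\label{far}

We now keep the size bounded while $L\to\infty$. Fix spectra $w_k$ and put
$w=\sum_kw_k$. For arbitrary states let $\phi^0_k=\sqrt{w_k}$, up to
constant phases. For flavor states, where $w_k=|u_k|^2w$, let
$\phi^0=u\sqrt w$. We assume that $\phi^0$ is a packet. Its size $\sigma_0$
is the smallest one compatible with the spectra in the class considered.
Define the quadratic form
\begin{equation}
Q(D)=\sum_{k>j}\int|D_{jk}|^2\,r_{kj}^2\,\Omega_{kj}\,\dd E,\qquad
\Omega_{kj}=
\begin{cases}
2w_jw_k/w&\text{(flavor states)},\\
w_j+w_k&\text{(arbitrary states)},
\end{cases}
\label{Q}
\end{equation}
and let $Q(D,\tilde D)$ be the associated real bilinear form.

\medskip\noindent
\textbf{(R3)} \emph{Let $\sigma\ge\sigma_0$. For packets $\phi_L$ of either
class with $\sigma[\phi_L]\le\sigma$ and with spectra tending weakly to
$w_k$,}
\begin{equation}
\limsup_{L\to\infty}L\,|\delta R(L)|\le2\sqrt{(\sigma^2-\sigma_0^2)\,Q(D)},
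\label{R3}
\end{equation}
\emph{and equality is attained. For detectors $D_1,\dots,D_n$, with Gram
matrix $\mathsf Q_{ab}=Q(D_a,D_b)$, the possible limits of
$(L\,\delta R_1,\dots,L\,\delta R_n)$ form exactly the ellipsoid}
\begin{equation}
\big\{\,2\mathsf Qt:\ t\in\mathbb R^n,\quad
t^{T}\mathsf Qt\le\sigma^2-\sigma_0^2\,\big\}.
\label{ell}
\end{equation}

Introduce the Hermitian matrices $Z$ and $Y$ with zero diagonal and
\begin{equation}
Z_{jk}=-i\,r_{kj}D_{jk}\,e^{-i\kappa_{kj}L},\qquad
Y_{jk}=-r_{kj}^2D_{jk}\,e^{-i\kappa_{kj}L}\qquad(k>j).
\end{equation}
They satisfy $Z'_{jk}=[LD_{jk}-i(r_{kj}D_{jk})']\,e^{-i\kappa_{kj}L}$ and
$Y'=LZ+O(1)$. From Eqs.~(\ref{dR}) and (\ref{RL}) and an integration by
parts,
\begin{equation}
L\,\delta R=\int\Tr(Z'f)\,\dd E+o(1)=-2\re\langle\phi',Z\phi\rangle+o(1),
\label{key}
\end{equation}
uniformly over packets of bounded size.

Consider first arbitrary states. Let $q(E)$ be a real smooth diagonal
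matrix. Every term of $\langle q\phi,Z\phi\rangle$ oscillates, so by
Eq.~(\ref{RL}) we may replace $\phi'$ by $\phi'-q\phi$ in Eq.~(\ref{key}).
Hence
\begin{equation}
L|\delta R|\le2\,\|\phi'-q\phi\|\,\|Z\phi\|+o(1).
\label{CS}
\end{equation}
Integration by parts gives
$\|\phi'-q\phi\|^2=\|\phi'\|^2+\sum_k\int(q_k'+q_k^2)|\phi_k|^2\dd E$.
Applying this identity to $\phi_L$ and to $\phi^0$, we find
\begin{equation}
\limsup\|\phi_L'-q\phi_L\|^2\le
\sigma^2-\sigma_0^2+\|\phi^{0\prime}-q\phi^0\|^2 .
\label{excess}
\end{equation}
The last term can be made arbitrarily small. Indeed, smooth multiples of
$\sqrt{w_k}$ are dense in $L^2(\{w_k>0\})$, and $(\sqrt{w_k})'$ vanishes
almost everywhere outside this set. In $\|Z\phi\|^2=\int\Tr(Z^2f)\,\dd E$,
the entry $(Z^2)_{jk}$ carries the phase $e^{i(p_k-p_j)L}$. Only $j=k$
survives in the limit, and so
\begin{equation}
\|Z\phi_L\|^2\to\sum_{k\ne l}\int|Z_{kl}|^2w_k\,\dd E=Q(D).
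\end{equation}
This proves Eq.~(\ref{R3}) for arbitrary states.

For flavor states, the part $u'\chi$ of $\phi'$ contributes only
oscillating terms to Eq.~(\ref{key}). With a real smooth scalar $q$, we
therefore have
\begin{equation}
L\,\delta R=-2\re\langle\chi'-q\chi,\zeta\chi\rangle+o(1),\qquad
\zeta=u^\dagger Zu=2\re\sum_{k>j}u_j^*Z_{jk}u_k .
\end{equation}
By Eq.~(\ref{split}), the estimate (\ref{excess}) holds with $\chi_L$ and
$\sqrt w$ in place of $\phi_L$ and $\phi^0$. The phases in $\zeta^2$ are
$\pm(\kappa_{kj}\pm\kappa_{k'j'})L$. The corresponding integer vector in
Eq.~(\ref{RL}) is zero only for the difference of two equal pairs. Hence
\begin{equation}
\|\zeta\chi_L\|^2\to
\sum_{k>j}\int2|u_j|^2|u_k|^2|Z_{jk}|^2\,w\,\dd E=Q(D),
\end{equation}
and Eq.~(\ref{R3}) follows again. Applied to all $D=\sum t_aD_a$, it shows
that every limit lies in the set (\ref{ell}), whose support function is
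$2[(\sigma^2-\sigma_0^2)\,t^T\mathsf Qt]^{1/2}$.

It remains to reach every point of this set. For $\sigma=\sigma_0$ the
packet $\phi^0$ suffices. Otherwise take $D=\sum t_aD_a$ with
$Q(D)<\sigma^2-\sigma_0^2$. Put $\Pi=1$ for arbitrary states and
$\Pi=uu^\dagger$ for flavor states, and let
\begin{equation}
\phi_L\propto\phi^0-\frac1L\,\Pi Y\phi^0 .
\label{sat}
\end{equation}
This packet belongs to the required class. In norm,
$\phi_L=\phi^0+O(1/L)$ and $\phi_L'=\phi^{0\prime}-\Pi Z\phi^0+O(1/L)$. We
have just shown that $\|\Pi Z\phi^0\|^2\to Q(D)$, and the cross term with
$\phi^{0\prime}$ tends to zero by Eq.~(\ref{RL}). So
$\sigma[\phi_L]^2\to\sigma_0^2+Q(D)<\sigma^2$. For the detector $D_a$, with
matrix $Z_a$, Eq.~(\ref{key}) and polarization give
\begin{equation}
L\,\delta R_a=2\re\langle\Pi Z\phi^0,\Pi Z_a\phi^0\rangle+o(1)
\to2Q(D,D_a)=2(\mathsf Qt)_a .
\end{equation}
Boundary points are reached by letting $t$ approach the boundary
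sufficiently slowly as $L$ grows. This completes the proof.

For standard flavor states the result is especially simple. Define
\begin{equation}
L^{\rm res}_{kj}
=\Big[8(\sigma^2-\sigma_0^2)\int w\,r_{kj}^2\,\dd E\Big]^{1/2}
\simeq\frac{4\sqrt2\,\langle E^4\rangle^{1/2}}{\Delta m^2_{kj}}
\sqrt{\sigma^2-\sigma_0^2},
\end{equation}
to be compared with Eq.~(\ref{lengths}). The optimal error of the incoherent
probability is
\begin{equation}
\max\;\limsup_{L\to\infty}\,
L\,\Big|P_{\alpha\beta}-\sum_k|U_{\alpha k}|^2|U_{\beta k}|^2\Big|
=\Big[\sum_{k>j}|U_{\alpha k}U_{\beta k}U_{\alpha j}U_{\beta j}|^2
(L^{\rm res}_{kj})^2\Big]^{1/2}.
\label{Pmax}
\end{equation}
For $\sigma>\sigma_0$, the limits $z_{kj}$ of $L\,G_{kj}$ are exactly the
complex numbers which satisfy
\begin{equation}
\sum_{k>j}\bigg|\frac{2z_{kj}}{L^{\rm res}_{kj}}\bigg|^2\le1 .
\label{budget}
\end{equation}

These formulas have the following physical meaning. The packet in
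Eq.~(\ref{sat}) consists of a main pulse and weak satellites, displaced by
the differences $\pm L/r_{kj}$ of the arrival times. The satellites have
probability of order $L^{-2}$, but they contribute a finite amount to
$\sigma^2$ and interfere at order $1/L$. All pairs draw on the same excess
$\sigma^2-\sigma_0^2$. If one pair saturates Eq.~(\ref{budget}), the others
vanish at this order, even if their coherence lengths are longer. The
Gaussian theory has $\sigma=\sigma_0$, the only value for which this
ellipsoid collapses to a point.

The two classes also have different constants. For the spectra
$w_k=|U_{\alpha k}|^2w$, the ratio of the two weights in Eq.~(\ref{Q}) is
$(|U_{\alpha j}|^{-2}+|U_{\alpha k}|^{-2})/2\ge2$. States within $O(1/L)$
of a standard flavor state can therefore exceed Eq.~(\ref{Pmax}) by a
factor of at least $\sqrt2$.

The extremal packets depend on $L$. For a fixed packet,
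Eqs.~(\ref{key}) and (\ref{RL}) give $\delta R=o(1/L)$, and no better rate
holds in general. Indeed, suppose that $Q(D)>0$ and that
$\epsilon(L)>0$ tends to zero. By (R3), the quadratic forms
$L\,\delta R/\epsilon(L)$ are not uniformly bounded in the norm
$\|\phi'\|$. By polarization and the Banach--Steinhaus theorem, they are
unbounded on some single packet of the class.

\section{Bounds at Finite Distance}
\label{finite}

The preceding results concern limits. We now derive two inequalities for
every $L>0$ and every packet of size at most $\sigma$, however broad its
spectrum. In this section we use the ultrarelativistic momenta
$p_k=E-m_k^2/2E$, without linearizing them in $E$. The omitted term is
$m_k^4/[2E(E+p_k)^2]$, so any probability changes by at most
$Lm_N^4/E_-^3$.

Let $M^2=\operatorname{diag}(m_k^2)$ and
$L^{\rm coh}(\Delta)=4\sqrt2\,E_+^2\sigma/|\Delta|$. Let $a,b$ label the
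pairs $k>j$, and let $\Delta_a$ be their squared-mass differences.

\medskip\noindent
\textbf{(R4)} \emph{For arbitrary states, $\bar\rho=\int\rho_L\,\dd E$
satisfies}
\begin{equation}
F[\bar\rho,M^2]\le\frac{16E_+^4\sigma^2}{L^2}.
\label{R4a}
\end{equation}
\emph{For standard flavor states,}
\begin{equation}
\sum_a\bigg|\frac{2L\,G_a}{L^{\rm coh}(\Delta_a)}\bigg|^2
\le1+\max_a\sum_{b\ne a}
\min\Big\{1,\frac{L^{\rm coh}(\Delta_a-\Delta_b)}{2L}\Big\}.
\label{R4b}
\end{equation}

Both proofs use $B\phi=E^2\phi'+E\phi$. Integration by parts gives
\begin{equation}
\|B\phi\|^2=\|E^2\phi'\|^2-2\|E\phi\|^2\le E_+^4\sigma^2 .
\label{B}
\end{equation}
Dropping a common phase, put $S=e^{-iM^2L/2E}$ and $\psi=S\phi$. Then
$B\psi=SB\phi+\frac{iL}2M^2\psi$. For a constant Hermitian $Y$ we have
$2\re\langle Y\psi,B\psi\rangle=\int(E^2\psi^\dagger Y\psi)'\dd E=0$. Hence
\begin{equation}
\frac L4\,\big|\Tr\bar\rho\,i[Y,M^2]\big|
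=|\re\langle Y\psi,SB\phi\rangle|
\le E_+^2\sigma\,(\Tr\bar\rho\,Y^2)^{1/2},
\end{equation}
and Eq.~(\ref{F}) gives Eq.~(\ref{R4a}).

For the second inequality put $z=1/E$ and $\beta(z)=E|\chi(E)|$, extended
by zero to the real line. Then $\int\beta^2\dd z=1$ and
$G_a=\int\beta^2e^{-id_az}\dd z$, with $d_a=\Delta_aL/2>0$. Since
$\||\chi|'\|\le\|\chi'\|$, Eq.~(\ref{B}) applied to $|\chi|$ gives
$\int(\dd\beta/\dd z)^2\dd z\le E_+^4\sigma^2$.

Let $h(t)$ be the modulus of the unitary Fourier transform of $\beta$. It is
even because $\beta$ is real, and it satisfies $\int h^2\dd t=1$ and
$\int_0^\infty t^2h^2\dd t\le E_+^4\sigma^2/2$. The even function
$C(d)=\int h(t)h(t-d)\,\dd t$ obeys $0\le C\le1$ and $|G_a|\le C(d_a)$. Its
integrand is symmetric under $t\to d-t$, so
\begin{equation}
d\,C(d)=2\int t\,h(t)h(t-d)\,\dd t\le2\int_0^\infty t\,h(t)h(t-d)\,\dd t .
\end{equation}
For any $y_a\ge0$, the Cauchy--Schwarz inequality now gives
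\begin{equation}
\sum_ay_a\,d_aC(d_a)\le\sqrt2\,E_+^2\sigma
\Big[\sum_{a,b}y_ay_b\,C(d_a-d_b)\Big]^{1/2}.
\label{sieve}
\end{equation}
The same argument with a single frequency $d$ shows that
$C(d)\le\sqrt2E_+^2\sigma/|d|$. Therefore every row sum of the symmetric
matrix $C(d_a-d_b)$, and hence its largest eigenvalue, is bounded by the
right side of Eq.~(\ref{R4b}). The choice $y_a=d_aC(d_a)$ in
Eq.~(\ref{sieve}) completes the proof.

The leading constant $1$ in Eq.~(\ref{R4b}) cannot be lowered. If the
$\Delta_a$ are distinct, the proof of (R3) applies unchanged to the
ultrarelativistic phases. Equation~(\ref{budget}) then approaches this
constant when $w$ is concentrated near $E_+$ and $\sigma\gg\sigma_0$. The
single-frequency bound $|G_a|\le L^{\rm coh}(\Delta_a)/2L$ also shows that,
for a narrow spectrum, the example in Eq.~(\ref{example}) is within $7\%$ of
the optimum whenever $L\ge L^{\rm coh}_{kj}$.

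\section{Conclusions}
\label{concl}

We have removed the assumptions (G1)--(G3) from the wave-packet theory and
determined what the size and the spectrum alone imply for oscillations.

For long packets, at any ratio of distance to coherence length, the extreme
rates of flavor states are given by Eq.~(\ref{R1}). For arbitrary states,
positivity and Eq.~(\ref{R2}) are necessary and sufficient, and they take
the place of the localization and coherence terms. Far beyond the coherence
length the attainable deviations fill the ellipsoid (\ref{ell}), which
gives the optimal error (\ref{Pmax}) of the incoherent probability. These
results hold for any number of masses and for the exact dispersion
relation. Equations~(\ref{R4a}) and (\ref{R4b}) complement them at finite
distance, where they are bounds rather than a full characterization.

Our results describe the range allowed by quantum mechanics for
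one-dimensional propagation in vacuum, with the arrival time unobserved. We
do not claim that known sources emit the extremal packets, and we have not
refitted any data. What follows is that Gaussian damping is a property of a
particular shape. An argument which uses only the size of the packet can
establish a suppression of order $L^{\rm coh}/L$, and no more.

\end{document}
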